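\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\spn}{span}

\title{Thin modules, pseudo primitive idempotents,
and a short proof of the Terwilliger--Weng theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a distance-regular graph of diameter $D\geq 3$, its Bose--Mesner
algebra $\M$, and its Terwilliger algebra $\T$ at a vertex. Take a nonzero
vector $v$ that is supported on the first subconstituent and has coordinate
sum zero. Let $(\M;v)$ consist of the $P\in\M$ for which $Pv$ is supported on
the last subconstituent. Terwilliger and Weng proved that $\dim(\M;v)\geq 2$
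exactly when $v$ lies in a thin irreducible $\T$-module with endpoint $1$, and
that in this case the all-ones matrix and a certain pseudo primitive idempotent
form a basis of $(\M;v)$. We give a short proof of both statements. It rests on
orthonormalizing the vectors $v,Av,A^2v,\ldots$, where $A$ is the adjacency
matrix, and it assumes no results about $\T$ or its modules.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $\Gamma$ is a distance-regular graph of diameter $D\geq 3$ on a
vertex set $X$. We write $\partial$ for its distance function, $a_i,b_i,c_i$
for its intersection numbers, $A_0,\ldots,A_D$ for its distance matrices, and
$\M$ for its Bose--Mesner algebra; Section~\ref{prelim} recalls these notions.
Put $A=A_1$, and let $J$ be the all-ones matrix. The space $V=\C^X$ carries the
inner product $\langle u,w\rangle=u^t\overline{w}$.

Choose a base vertex $x$. For $0\leq i\leq D$, let $E_i^*$ be the orthogonal
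projection of $V$ onto the vectors supported at distance $i$ from $x$. Together
with $A$, these projections generate the {\it Terwilliger algebra} $\T$
\cite{T92}. A {\it $\T$-module} is a $\T$-invariant subspace of $V$, and a
minimal nonzero one is {\it irreducible}. An irreducible $\T$-module $W$ is
{\it thin} if $\dim E_i^*W\leq 1$ for all $i$. Its {\it endpoint} is the least
$i$ with $E_i^*W\neq 0$. For $v\in V$ put
$$(\M;v)=\{P\in\M \mid Pv\in E_D^*V\}.$$
Our purpose is to give a simpler proof of the main result of Terwilliger and
Weng \cite{TW}, which comes in two parts. Here is the first.

\begin{thm}[{\cite[Theorem 1.1]{TW}}]\label{first}
For a nonzero $v\in E_1^*V$ with coordinate sum zero, these conditions are
equivalent:
\begin{enumerate}
\item[(i)] $\dim(\M;v)\geq 2$;
\item[(ii)] some thin irreducible $\T$-module with endpoint $1$ contains $v$.
\end{enumerate}
When they hold, $\dim(\M;v)=2$.
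\end{thm}

The second part exhibits a basis. Set
$$\M(\theta)=\{Y\in\M\mid (A-\theta I)Y\in\C A_D\}\quad(\theta\in\C),
\qquad \M(\infty)=\C A_D .$$
The nonzero elements of $\M(\theta)$ are the {\it pseudo primitive idempotents}
for $\theta$. They exist, since any linear map $\M\to\M/\C A_D$ has a nonzero
kernel. If $W$ is a thin irreducible $\T$-module with endpoint $1$, then
$E_1^*AE_1^*$ acts on the line $E_1^*W$ as a scalar $\eta$, the {\it local
eigenvalue} of $W$. Put $\widetilde\eta=-1-b_1/(1+\eta)$, read as $\infty$ when
$\eta=-1$.

\begin{thm}[{\cite[Theorem 1.2]{TW}}]\label{second}
Assume that $v$ meets the conditions of Theorem~\ref{first}, and that the
module in (ii) has local eigenvalue $\eta$. Then $\{J,E\}$ is a basis of
$(\M;v)$ for every pseudo primitive idempotent $E$ for $\widetilde\eta$.
\end{thm}

We compare our argument with earlier work. The only previous proof of these
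theorems known to us is the one in \cite{TW}; see \cite[Section 6.2]{DKT} for a
survey, and Suzuki \cite{S} for thinness criteria in which a set of vertices
replaces $x$. That proof quotes several results on $\T$-modules, among them the
theorem of Go and Terwilliger \cite[Corollary 8.6, Theorem 9.8]{GT} that $\M v$
has dimension $D-1$ or $D$ and is a thin irreducible module in the former case.
It treats the latter case through relations among the vectors
$E_i^*A_{i\pm1}v$. For Theorem~\ref{second} it uses an explicit formula for $E$
and separate arguments for $\eta\neq-1$ and $\eta=-1$. Here one criterion,
Proposition~\ref{criterion}, covers both dimensions, so the Go--Terwilliger
theorem is proved along the way. One identity, Lemma~\ref{identity}, covers all
values of $\eta$. We need neither the vectors $E_i^*A_{i\pm1}v$ nor a formula
for $E$.

Several ingredients are borrowed. The basis in Section~\ref{cyclic} is that of
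Lanczos \cite{L}. The idea of recovering all distance layers from the last one
by a three-term recurrence comes from the theory of pseudo-distance-regularity
of Fiol, Garriga and Yebra \cite{FGY,FG}. Proposition~\ref{criterion} is an
analogue for $v$ of a criterion in that theory for the weighted characteristic
vector of a code; see \cite[Theorem 2]{CFFG}. Formula \eqref{count} merges
dimension counts made in \cite{TW}, and the integrality argument that ends
Section~\ref{proof2} is taken from \cite[Proposition 7.2]{TW}.

Section~\ref{prelim} collects the elementary facts we need. We study $\M v$ in
Section~\ref{cyclic} and deduce Theorem~\ref{first} in Section~\ref{proof1}.
Section~\ref{local} contains the identity involving $\eta$, from which
Theorem~\ref{second} follows in Section~\ref{proof2}.

\section{Preliminaries}\label{prelim}

A general reference is \cite{BCN}. The graph $\Gamma$ is finite, simple and
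connected. Distance-regularity means that whenever $\partial(y,z)=i$, the
numbers of neighbours of $z$ at distance $i-1$, $i$, $i+1$ from $y$ are
constants $c_i$, $a_i$, $b_i$. The valency is $k=b_0=1+a_1+b_1$, and $b_{i-1}$
and $c_i$ are positive for $1\leq i\leq D$. The matrix $A_i$ has $(y,z)$-entry
$1$ if $\partial(y,z)=i$ and $0$ otherwise. In matrix form the definition reads
\begin{equation}\label{drg}
AA_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1}\qquad(0\leq i\leq D),
\end{equation}
with the terms in $A_{-1}$ and $A_{D+1}$ omitted. Hence $A_0=I,A_1,\ldots,A_D$
is a basis of the algebra $\M$ generated by $A$. In particular $\dim\M=D+1$ and
$J=\sum_iA_i\in\M$.

From now on $v$ is a nonzero vector in $E_1^*V$ with coordinate sum zero, so
that $Jv=0$. We scale it to have norm $1$. Write
$$V_{\leq i}=\sum_{h\leq i}E_h^*V,\qquad V_{\geq i}=\sum_{h\geq i}E_h^*V .$$
Then $V_{\leq i-1}$ is orthogonal to $V_{\geq i}$, and
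$V_{\leq i}\cap V_{\geq i}=E_i^*V$. The triangle inequality gives
\begin{equation}\label{support}
AV_{\leq i}\subseteq V_{\leq i+1},\qquad
AV_{\geq i}\subseteq V_{\geq i-1},\qquad
A_iv\in V_{\geq i-1}.
\end{equation}

\section{The space $\M v$}\label{cyclic}

Let $n=\dim\M v$. Since $A$ generates $\M$, the vectors $v,Av,\ldots,A^{n-1}v$
are a basis of $\M v$. The Gram--Schmidt process turns them into an orthonormal
basis $w_1,\ldots,w_n$, and by \eqref{support},
\begin{equation}\label{flag}
\spn\{w_1,\ldots,w_i\}=\spn\{v,Av,\ldots,A^{i-1}v\}\subseteq V_{\leq i}
\qquad(1\leq i\leq n).
\end{equation}
By the equality in \eqref{flag}, the matrix of $A$ in this basis has zero
entries below the subdiagonal and nonzero entries $\beta_1,\ldots,\beta_{n-1}$
on the subdiagonal. This matrix is Hermitian, so for some scalars $\alpha_i$,
\begin{equation}\label{lanczos}
Aw_i=\overline{\beta_{i-1}}\,w_{i-1}+\alpha_iw_i+\beta_iw_{i+1}
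\qquad(1\leq i\leq n),
\end{equation}
with the terms in $w_0$ and $w_{n+1}$ omitted.

\begin{lem}\label{dimension}
The vector $A_Dv$ is nonzero, and $n\in\{D-1,D\}$.
\end{lem}

\begin{proof}
If $A_Dv=0$, then applying \eqref{drg} to $v$ for $i=D,D-1,\ldots,1$ gives in
turn $A_{D-1}v=0,\ldots,A_0v=0$, contrary to $v\neq0$. So $A_Dv$ is nonzero. It
lies in $V_{\geq D-1}$ by \eqref{support} and in $V_{\leq n}$ by \eqref{flag},
whence $n\geq D-1$. Since $Jv=0$, we also have $n<\dim\M=D+1$.
\end{proof}

\begin{prop}\label{criterion}
Suppose $\M v\cap V_{\geq n}\neq0$. Then $w_i\in E_i^*V$ for $1\leq i\leq n$,
and $\M v$ is a thin irreducible $\T$-module with endpoint $1$.
\end{prop}

\begin{proof}
By \eqref{flag}, a nonzero vector in $\M v\cap V_{\geq n}$ is orthogonal to
$w_1,\ldots,w_{n-1}$, so it is a multiple of $w_n$. Thus $w_n\in V_{\geq n}$.
If $2\leq i\leq n$ and $w_i,\ldots,w_n\in V_{\geq i}$, then solving
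\eqref{lanczos} for $w_{i-1}$ and using \eqref{support} shows that
$w_{i-1}\in V_{\geq i-1}$. By downward induction and \eqref{flag}, each $w_i$
lies in $V_{\geq i}\cap V_{\leq i}=E_i^*V$.

Therefore $\M v$ is invariant under every $E_i^*$, as well as under $A$. Any
nonzero $\T$-module inside $\M v$ contains some $w_i$, as we see by applying
the $E_i^*$. By \eqref{lanczos}, repeated application of the maps
$E_{j\pm1}^*A$ shows that it contains all of $w_1,\ldots,w_n$. So $\M v$ is
irreducible, and this basis shows that it is thin with endpoint $1$.
\end{proof}

\section{The proof of Theorem~\ref{first}}\label{proof1}

\begin{proof}
Put $\pi=I-E_D^*$. The space $(\M;v)$ is the kernel of the map
$P\mapsto\pi Pv$ on $\M$, so
\begin{equation}\label{count}
\dim(\M;v)=D+1-\dim\pi\M v .
\end{equation}
We have $n\geq D-1$ by Lemma~\ref{dimension}, and $\pi$ fixes
$w_1,\ldots,w_{D-1}$ by \eqref{flag}. Hence $\dim(\M;v)\leq2$, and only the
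equivalence remains to be shown.

\medskip\noindent
(i) $\Longrightarrow$ (ii). It suffices to verify the hypothesis of
Proposition~\ref{criterion}. If $n=D-1$, then $A_Dv$ is a nonzero vector in
$\M v\cap V_{\geq n}$, by Lemma~\ref{dimension} and \eqref{support}. Otherwise
$n=D$, while $\dim\pi\M v\leq D-1$ by \eqref{count}. So $\pi$ annihilates a
nonzero vector of $\M v$, and this vector lies in $E_D^*V=V_{\geq n}$.

\medskip\noindent
(ii) $\Longrightarrow$ (i). If $W$ is a module as in (ii), then
$\pi\M v\subseteq E_1^*W+\cdots+E_{D-1}^*W$. This space has dimension at most
$D-1$, so (i) follows from \eqref{count}.
\end{proof}

\section{The local eigenvalue}\label{local}

For $Y=\sum_iy_iA_i\in\M$, define $\delta(Y)=y_0-y_1$. The next lemma expresses
$\langle Yv,v\rangle$ through this linear functional. When $Y$ is a primitive
idempotent of $\M$, it amounts to the known norm formula behind the bounds on
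local eigenvalues; compare \cite{T86,GT}.

\begin{lem}\label{identity}
Suppose $E_1^*Av=\eta v$, and put $N=(1+\eta)(A+I)+b_1I$. Then
$$b_1\langle Yv,v\rangle=\delta(NY)\qquad(Y\in\M).$$
\end{lem}

\begin{proof}
The inner product $\langle A_iv,v\rangle$ is $1$ for $i=0$ and $\eta$ for
$i=1$, and it vanishes for $i\geq3$ by \eqref{support}. Since $Jv=0$, it is
$-1-\eta$ for $i=2$. So for $Y=\sum_iy_iA_i$,
$$\langle Yv,v\rangle=(y_0-y_1)+(1+\eta)(y_1-y_2).$$
On the other hand, \eqref{drg} and $k=1+a_1+b_1$ give
$$\delta\bigl((A+I)Y\bigr)=(y_0+ky_1)-\bigl(y_0+(1+a_1)y_1+b_1y_2\bigr)
=b_1(y_1-y_2).$$
Hence $\delta(NY)=(1+\eta)b_1(y_1-y_2)+b_1(y_0-y_1)=b_1\langle Yv,v\rangle$.
\end{proof}

\section{The proof of Theorem~\ref{second}}\label{proof2}

\begin{proof}
By the definition of the local eigenvalue, $E_1^*Av=\eta v$. Take $N$ as in
Lemma~\ref{identity}. It equals $(1+\eta)(A-\widetilde\eta I)$ if $\eta\neq-1$,
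and $b_1I$ if $\eta=-1$. Either way, $E\in\M(\widetilde\eta)$ means that
$NE=\epsilon A_D$ for some $\epsilon\in\C$.

Let $0\leq i\leq D-2$. By \eqref{drg}, the matrix $A^iA_D$ is a linear
combination of $A_{D-i},\ldots,A_D$, so it involves neither $A_0$ nor $A_1$.
Lemma~\ref{identity} now gives
$$b_1\langle Ev,A^iv\rangle=b_1\langle A^iEv,v\rangle=\delta(NA^iE)
=\epsilon\,\delta(A^iA_D)=0 .$$
By \eqref{flag}, the vector $Ev\in\M v$ is therefore orthogonal to
$w_1,\ldots,w_{D-1}$. So either $Ev=0$, or $n=D$ and $Ev\in\C w_D$. In the
latter case $w_D\in E_D^*V$ by Proposition~\ref{criterion}, whose hypothesis
was verified in Section~\ref{proof1}. Thus $E\in(\M;v)$.

The space $(\M;v)$ also contains $J$, and it has dimension $2$. It remains to
rule out $E\in\C J$. In that event $NJ=\bigl((1+\eta)(k+1)+b_1\bigr)J$ would
lie in $\C A_D$, and so would be zero. Then $1+\eta=-b_1/(k+1)$ would be a
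rational number strictly between $-1$ and $0$. This is impossible: $\eta$ is an
eigenvalue of the integer matrix $E_1^*AE_1^*$, hence an algebraic integer.
\end{proof}

\end{document}
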